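\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[Uniqueness for Choquard equations with local repulsion]
{Uniqueness and nondegeneracy of groundstates\\ for Choquard equations with local repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$-\Delta u+\eps u-(I_\alpha*u^2)u+|u|^{q-2}u=0\quad\text{in $\R^N$},\eqno{(P_\eps)}$$
where $N\ge3$, $\eps>0$ and $I_\alpha$ is the Riesz potential. For the Newtonian potential $\alpha=2$ we prove that the positive groundstate is unique up to translations and nondegenerate. The result holds in every dimension, for every $\eps>0$, and for every $q$ for which a groundstate exists. It includes the Gross--Pitaevskii--Poisson equation of self-gravitating Bose--Einstein condensates. We reach the same conclusion for $\alpha\ge2$, $\alpha>N-2$ and $q\ge2\frac{4+\alpha}{2+\alpha}$, where we also show that each mass is carried by exactly one positive radial solution. In the Newtonian case the main tool is a monotonicity property of the running mean of the ratio between the attractive and the repulsive potentials.
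\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The subject of this paper is the equation
\begin{equation}\tag{$P_\eps$}\label{P}
-\Delta u+\eps u-(I_\alpha*u^2)u+|u|^{q-2}u=0\quad\text{in $\R^N$},
\end{equation}
where $N\ge3$, $q>2$, $\eps>0$, and $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Green function of $(-\Delta)^{\alpha/2}$, $0<\alpha<N$. When $N=3$, $\alpha=2$ and $q=4$, this is the stationary Gross--Pitaevskii--Poisson equation, a model for boson stars and dark matter halos.

A \emph{groundstate} is a nontrivial solution in $H^1\cap L^q(\R^N)$ whose energy
$$\I_\eps(u)=\frac12\|\nabla u\|_2^2+\frac\eps2\|u\|_2^2+\frac1q\|u\|_q^q-\frac14\D(u^2,u^2),
\qquad \D(f,g):=\int_{\R^N}(I_\alpha*f)g\,dx,$$
is the least among all such solutions. Liu and Moroz \cite[Theorem 1.1]{LM} constructed positive groundstates for the more general nonlocal term $(I_\alpha*|u|^p)|u|^{p-2}u$, in an optimal range of parameters. For $p=2$ their range is $q>2$ if $N<\alpha+4$, and $q>\frac{4N}{N+\alpha}$ if $N\ge\alpha+4$. They classified the limit profiles as $\eps\to0$ and $\eps\to\infty$ (see also \cite{GHLM}), and left uniqueness and nondegeneracy as an open problem. The question was raised again for the Gross--Pitaevskii--Poisson equation in \cite{MMR}.

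Much more is known when the repulsive term is absent. For $N=3$ and $\alpha=p=2$, uniqueness is due to Lieb \cite{Lieb}, and nondegeneracy to Lenzmann \cite{Lenzmann} and Wei and Winter \cite{WW}; other dimensions are treated in \cite{CSV}. Very recently Fan, Li and Zhang \cite{FLZ} proved both properties for all $\alpha$ and all admissible $p\ge2$. Xia, Zhang and Zhang \cite{XZZ} proved them for $\alpha=2$ and all admissible $p$, and for $\alpha>2$, $p\ge2$. For the Schr\"odinger--Newton equation with an added power, results for small or large frequency can be found in \cite{Luo}. We know of no earlier uniqueness result for \eqref{P} that covers all $\eps>0$.

\subsection{Uniqueness and nondegeneracy of groundstates for \eqref{P}}
We work under one of two assumptions:
\begin{itemize}
\item[(N)] $\alpha=2$, with $q>2$ if $N\le5$, and $q>\frac{4N}{N+2}$ if $N\ge6$;\smallskip
\item[(R)] $\alpha\ge2$, $N-2<\alpha<N$, and $q\ge2\frac{4+\alpha}{2+\alpha}$.
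\end{itemize}
Assumption (N) is the entire existence range for the Newtonian potential. Assumption (R) describes the exponents on and above the self-similar line of \cite{LM}, for mass-subcritical superharmonic kernels. The linearisation of \eqref{P} at a positive solution $u$ is
$$L\phi=-\Delta\phi+\eps\phi-(I_\alpha*u^2)\phi+(q-1)u^{q-2}\phi-2u\,I_\alpha*(u\phi).$$

\begin{theorem}[Uniqueness and nondegeneracy]\label{t1}
Assume {\rm(N)} or {\rm(R)}. For each $\eps>0$, equation \eqref{P} has a positive radial groundstate $u_\eps$, and every positive groundstate is a translate of $u_\eps$. The kernel in $H^1(\R^N)$ of the linearisation at $u_\eps$ is
$$\ker L=\operatorname{span}\{\partial_1u_\eps,\dots,\partial_Nu_\eps\},$$
and $\eps\mapsto u_\eps$ is a $C^1$ map from $(0,\infty)$ to $H^1\cap L^\infty(\R^N)$.
\end{theorem}

In a large part of this range the minimality of the energy is not needed.

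\begin{theorem}[Positive radial solutions]\label{t2}
\begin{itemize}
\item[$(i)$] Assume {\rm(N)}, $N\le6$ and $q\ge\frac{4N}{N+2}$. Then $u_\eps$ is the only positive radial solution of \eqref{P}.
\item[$(ii)$] Assume {\rm(R)}. Then $u_\eps$ is the only positive radial solution of \eqref{P}. Moreover, $\frac{d}{d\eps}\|u_\eps\|_2^2>0$, and $\eps\mapsto\|u_\eps\|_2^2$ maps $(0,\infty)$ onto $(0,\infty)$.
\end{itemize}
\end{theorem}

Both theorems apply to the Gross--Pitaevskii--Poisson equation. In particular, it has exactly one positive radial standing wave for each frequency, and exactly one for each mass.

\begin{remark}
One expects uniqueness and nondegeneracy for all $(N,\alpha,p,q)$ in \cite[Theorem 1.1]{LM}. We do not prove this. Our results say nothing about $p\ne2$, about $\alpha<2$, or about $\alpha>2$ outside (R).
\end{remark}

The repulsive term creates the following difficulty. A positive solution is the ground state of a Schr\"odinger operator with potential $u^{q-2}-I_\alpha*u^2$. This is a difference of two decreasing functions, so the monotonicity of the potential, on which \cite{FLZ,XZZ} rely for $p\ge2$, is no longer available. For $\alpha=2$ we replace it by a weaker property. If $q\le3$, the ratio $(I_2*u^2-\eps)/u^{q-2}$ has a nonincreasing running mean. If $q\ge3$, the ratio $(I_2*u^2)/u^{q-2}$ has a nondecreasing running mean. These facts are enough to exclude radial elements of $\ker L$.

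The overall scheme (sign changes of a kernel element, two orthogonality relations, and continuation) is that of Frank and Lenzmann \cite{FL} and Frank, Lenzmann and Silvestre \cite{FLS}. Obtaining an eigenfunction with prescribed signs by iteration goes back to Gantmacher and Krein \cite{GK}; related cone arguments for the Choquard equation appear in \cite{FLZ,XZZ}. Lemma \ref{l-shoot} is the usual shooting comparison, cf.\ \cite{CSV}. Lemma \ref{l-mass} adapts the mass comparison technique for aggregation--diffusion equations, cf.\ \cite{KY}.

Section \ref{s2} contains the variational setup and reduces nondegeneracy to radial functions. Radial nondegeneracy is proved in Section \ref{s3} under (R), and in Sections \ref{s4} and \ref{s5} under (N). Section \ref{s6} completes the proofs of both theorems.

\subsubsection*{\bf Notation}
Solutions always belong to $H^1\cap L^q(\R^N)$, and radial functions are identified with functions of $r=|x|$. Given a positive solution $u$, we set
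$$\sigma=q-2,\quad \rho=u^2,\quad w=u^{\sigma},\quad V=I_\alpha*\rho,\quad U=V-\eps,\quad E=U-w,$$
so that $-\Delta u=Eu$. We write $Q(\phi)=\langle L\phi,\phi\rangle$. The \emph{index} of a radial solution is the maximal dimension of a subspace of $H^1_{rad}(\R^N)$ on which $Q$ is negative definite. From now on (N) or (R) is assumed.

\section{Variational setup and the linearised operator}\label{s2}

\subsection{Positive solutions}
We use the following results of \cite[Theorem 1.1 and Section 4]{LM}. Every nontrivial nonnegative solution of \eqref{P} is positive and bounded, belongs to $L^1\cap C^2(\R^N)$, and satisfies the Poho\v zaev identity
$$\mathcal P_\eps(u):=\frac{N-2}2\|\nabla u\|_2^2+\frac{N\eps}2\|u\|_2^2+\frac Nq\|u\|_q^q-\frac{N+\alpha}4\D(u^2,u^2)=0 .$$
The level
$$c_\eps:=\inf\{\I_\eps(v):v\neq0,\ \mathcal P_\eps(v)=0\}=\inf_{v\neq0}\max_{t>0}\I_\eps(v(\cdot/t))$$
is attained by a positive radial groundstate. Hence every positive groundstate is a minimiser for $c_\eps$. The Poho\v zaev identity also shows that every positive solution satisfies
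\begin{equation}\label{energy}
\I_\eps(u)=\frac{2+\alpha}{2(N+\alpha)}\|\nabla u\|_2^2+\frac{\alpha}{N+\alpha}\Big(\frac\eps2\|u\|_2^2+\frac1q\|u\|_q^q\Big).
\end{equation}

\begin{lemma}\label{l-basic}
Let $u$ be a positive radial solution. Then $u$ and $V$ are smooth, $V'<0$ and $u'\le0$ for $r>0$, and $u,u',u''$ decay exponentially.
\end{lemma}

\begin{proof}
Smoothness follows by elliptic regularity. We have $-\Delta V=I_{\alpha-2}*\rho>0$, where $I_0*\rho:=\rho$, so $V'<0$. Since $V\to0$ at infinity, comparison gives the exponential decay. Suppose that $u'>0$ on a maximal interval $(r_1,r_2)$. Then $r_2<\infty$ and $E(r_1)\le0\le E(r_2)$. But $E=V-\eps-u^\sigma$ is strictly decreasing on this interval, a contradiction.
\end{proof}

Differentiating along $t\mapsto tu$ and $t\mapsto u(t\,\cdot)$, we obtain
\begin{equation}\label{Lu}
Lu=(\sigma w-2V)u,\qquad L(x\cdot\nabla u)=(2E+\alpha V)u.
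\end{equation}
In particular,
\begin{equation}\label{neg}
Q(x\cdot\nabla u)=-(N-2)\|\nabla u\|_2^2-\tfrac14\alpha(N+\alpha)\D(\rho,\rho)<0,
\end{equation}
so every positive radial solution has index at least one.

\begin{lemma}\label{l-gs}
Every positive groundstate is a translate of a positive radial solution of index one.
\end{lemma}

\begin{proof}
Let $u^*$ be the symmetric decreasing rearrangement of $u$. For each $t>0$ we have $\I_\eps(u^*(\cdot/t))\le\I_\eps(u(\cdot/t))\le c_\eps$, and equality must hold for some $t$. Hence $\D((u^*)^2,(u^*)^2)=\D(u^2,u^2)$. By the strict Riesz rearrangement inequality \cite[Theorem 3.9]{LL}, $u$ is a translate of $u^*$, and we may assume $u=u^*$.

The functionals $\I_\eps$ and $\mathcal P_\eps$ are $C^2$ on $H^1\cap L^q(\R^N)$. Moreover $\I_\eps'(u)=0$, and $\mathcal P_\eps'(u)\ne0$ because $\frac d{dt}\mathcal P_\eps(u(\cdot/t))<0$ at $t=1$. Minimality gives $Q\ge0$ on the hyperplane $\ker\mathcal P'_\eps(u)$. By density the index is at most one, and by \eqref{neg} it equals one.
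\end{proof}

\subsection{Functions with one change of sign}
Fix a positive radial solution $u$ and write
$$L\phi=L_0\phi-2u\,I_\alpha*(u\phi),\qquad L_0=-\Delta-E+\sigma w .$$
Since $-\Delta u=Eu$,
\begin{equation}\label{L0}
\langle L_0\phi,\phi\rangle=\int_{\R^N}\rho\,|\nabla(\phi/u)|^2+\sigma w\phi^2\,dx .
\end{equation}
Also $-E+\sigma w\to\eps$ at infinity. So $L_0$ is coercive, and $L_0^{-1}$ preserves positivity. We equip $H^1(\R^N)$ with the scalar product $\langle L_0\,\cdot,\cdot\rangle$. The operator
$$K\phi:=2L_0^{-1}\big(u\,I_\alpha*(u\phi)\big)$$
is self-adjoint and nonnegative. It is compact, by the Hardy--Littlewood--Sobolev inequality and the decay of $u$. Note that $L=L_0(1-K)$.

Let $\Z$ be the set of radial functions $f$ for which there is $r_0\in[0,\infty]$ with $f\ge0$ on $(0,r_0)$ and $f\le0$ on $(r_0,\infty)$. This set is closed under convergence in $L^2$.

\begin{lemma}\label{l-Z}
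Let $f\in L^1\cap L^2(\R^N)$ be radial.
\begin{itemize}
\item[$(a)$] If $f\in\Z$, then $L_0^{-1}f\in\Z$ and $I_2*f\in\Z$.
\item[$(b)$] If $\int_{B_r}f\,dx\ge0$ for all $r$, then $I_\alpha*f$ is nonnegative and nonincreasing.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Let $\phi$ be either of the two functions. Test its equation with the restriction of $\phi$ to a component of $\{\phi>0\}$. This shows that $f>0$ on a subset of positive measure of that component. Likewise, $f<0$ on a part of each component of $\{\phi<0\}$. So no negative component lies to the left of a positive one.

$(b)$ The claim is immediate for $I_2*f$. For $\alpha>2$ we write $I_\alpha*f=I_{\alpha-2}*(I_2*f)$. A convolution of nonnegative radial nonincreasing functions is nonincreasing.
\end{proof}

\begin{lemma}\label{l-iter}
Let $\omega\in L^1\cap L^2(\R^N)$ be positive and radial, and let
$$H_\omega=\Big\{\phi\in H^1_{rad}(\R^N):\int_{\R^N}\omega\phi\,dx=0\Big\}.$$
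Let $T\neq0$ be a compact, self-adjoint, nonnegative operator on $H_\omega$ that maps $\Z\cap H_\omega$ into itself. Then the largest eigenvalue $\tau$ of $T$ has an eigenfunction in $\Z$.
\end{lemma}

\begin{proof}
Put $f_R=L_0^{-1}\big(\omega(\mathbf 1_{B_R}-c_R)\big)\in\Z$, where $c_R$ is chosen so that $f_R\in H_\omega$. If $\phi\in H_\omega$ is orthogonal to every $f_R$, then $\int_{B_R}\omega\phi\,dx=0$ for all $R$, and so $\phi=0$. Hence some $f_R$ has a nonzero projection onto $\ker(T-\tau)$. This projection is the limit of the functions $\tau^{-n}T^nf_R\in\Z$.
\end{proof}

\subsection{Nonradial elements of the kernel}

\begin{lemma}\label{l-nonrad}
If $\phi\in\ker L$ is $L^2$-orthogonal to $\partial_1u,\dots,\partial_Nu$, then $\phi$ is radial.
\end{lemma}

\begin{proof}
Fix a unit vector $e$, and let $\mathcal R$ be the reflection in $e^\perp$. Consider $K$ on functions that are odd under $\mathcal R$, viewed as functions on the half-space $\{x\cdot e>0\}$. There the form $\D$ has the strictly positive kernel $2(I_\alpha(x-y)-I_\alpha(x-\mathcal Ry))$. Passing to absolute values shows that every eigenfunction for the largest eigenvalue has one sign in the half-space. This eigenvalue is therefore simple. Its eigenfunction is not orthogonal to the eigenfunction $-\partial_eu\ge0$, so the eigenvalue equals $1$.

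It follows that $\phi-\phi\circ\mathcal R$ is a multiple of $\partial_eu$. By the orthogonality assumption it vanishes. As $e$ is arbitrary, $\phi$ is radial.
\end{proof}

\section{The mass-subcritical regime}\label{s3}

Throughout this section we assume (R) and set
$$\theta=1+\frac\alpha2>\frac N2,\qquad\beta=\theta\sigma-2\ge0 .$$

\begin{proposition}[Nondegeneracy]\label{p-R}
Let $u$ be a positive radial solution. Then $Q(\phi)>0$ for every nonzero radial $\phi$ with $\int u\phi\,dx=0$. In particular, $u$ has index one and $\ker L$ contains no nonzero radial function.
\end{proposition}

\begin{proof}
For $\phi\in H_u$ put $\psi=2I_\alpha*(u\phi)$ and $T\phi=L_0^{-1}(u(\psi-\lambda))$, where the constant $\lambda$ is chosen so that $T\phi\in H_u$. Thus $T$ is the compression of $K$ to $H_u$, and we must show that its largest eigenvalue $\tau$ is less than $1$.

If $\phi\in\Z\cap H_u$, then $\int_{B_r}u\phi\,dx\ge0$ for all $r$. By Lemma \ref{l-Z}, $\psi$ is nonnegative and nonincreasing, and $T\phi\in\Z$. Lemma \ref{l-iter} now gives a nonzero $\phi\in\Z\cap H_u$ with $\tau L_0\phi=u(\psi-\lambda)$. Here $\lambda>0$, because $\phi$ changes sign while $\psi\ge0$.

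By \eqref{Lu}, the function $\chi=x\cdot\nabla u+\theta u$ satisfies $L\chi=(\beta w-2\eps)u$. Since $w$ is nonincreasing and $\phi\in\Z\cap H_u$,
$$0\le\beta\int wu\phi\,dx=\langle L\chi,\phi\rangle=\Big(\frac1\tau-1\Big)\int u\chi\psi\,dx-\frac\lambda\tau\int u\chi\,dx .$$
On the other hand,
$$\int u\chi\,dx=\Big(\theta-\frac N2\Big)\|u\|_2^2>0,\qquad
\int u\chi\psi\,dx=\int\rho\Big[\Big(\theta-\frac N2\Big)\psi-\frac12r\psi'\Big]dx>0 .$$
Hence $\tau<1$.

By \eqref{neg} the index is one. A nonzero radial element of $\ker L$ would span a complement of $H_u$. This would force $Q\ge0$ on $H^1_{rad}(\R^N)$, contrary to \eqref{neg}.
\end{proof}

\begin{lemma}[Mass comparison]\label{l-mass}
Let $u_1$ and $u_2$ be positive radial solutions of $(P_{\eps_1})$ and $(P_{\eps_2})$. If $\|u_1\|_2=\|u_2\|_2$, then $u_1=u_2$ and $\eps_1=\eps_2$.
\end{lemma}

\begin{proof}
For $\lambda\ge1$ set $v=\lambda^\theta u_1(\lambda\,\cdot)$ and $m_\lambda(r)=\int_{B_r}(v^2-u_2^2)\,dx$. Since $2\theta>N$, we have $m_\lambda\ge0$ on $(0,\infty)$ when $\lambda$ is large. Let $\lambda\ge1$ be the smallest value with this property, and suppose that $\lambda>1$. Then $m_\lambda(\infty)>0$, and
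$$\frac{-\Delta v}v-\frac{-\Delta u_2}{u_2}=j-\lambda^{-\beta}(v^\sigma-u_2^\sigma),\qquad
j:=I_\alpha*(v^2-u_2^2)+(1-\lambda^{-\beta})u_2^\sigma+\eps_2-\lambda^2\eps_1 .$$
By Lemma \ref{l-Z}$(b)$, $j$ is nonincreasing.

On a component $\Omega$ of $\{v>u_2\}$, Green's formula gives $\int_\Omega(v\Delta u_2-u_2\Delta v)\,dx\ge0$. So $j>0$ somewhere in $\Omega$. Likewise, $j<0$ somewhere in each component of $\{v<u_2\}$. Hence $v-u_2\in\Z$. The set $\{v>u_2\}$ is nonempty, so $j(0)>0$.

If $v(0)\le u_2(0)$, it follows that $v<u_2$ for small $r>0$, which contradicts $m_\lambda\ge0$. Therefore $v(0)>u_2(0)$, and $m_\lambda(r)\ge c\min\{r^N,1\}$ for some $c>0$. Then $m_{\lambda'}\ge0$ for $\lambda'$ slightly below $\lambda$, a contradiction.

Thus $m_1\ge0$. Exchanging $u_1$ and $u_2$ gives $m_1=0$. So $u_1=u_2$, and the equation gives $\eps_1=\eps_2$.
\end{proof}

\section{Newtonian case: attraction versus repulsion}\label{s4}

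In this section and the next, $\alpha=2$ and $u$ is a positive radial solution, so $-\Delta V=\rho$. Integrals of radial functions are normalised as $\int_{B_r}f=\int_0^rf(s)s^{N-1}ds$. In particular,
$$M(r):=\int_{B_r}\rho=r^{N-1}|V'(r)| .$$

\subsection{Running means}
Given a continuous weight $\omega>0$ and a continuous function $f$, let
$$\bar f(r)=\frac{\int_{B_r}f\omega}{\int_{B_r}\omega},\qquad\bar f(0)=f(0).$$
We say that $f$ is \emph{decreasing in mean} if $f\le\bar f$, or equivalently if $\bar f$ is nonincreasing. We say that $f$ is \emph{increasing in mean} if $-f$ is decreasing in mean. Nonincreasing functions are decreasing in mean. Part $(b)$ below is a classical form of Chebyshev's inequality.

\begin{lemma}\label{l-mean}
\begin{itemize}
\item[$(a)$] If $f$ is decreasing in mean, then $f(s)\le\bar f(r)$ whenever $s\ge r$. Moreover, $f$ is decreasing in mean for the weight $k\omega$, for any positive nonincreasing $k$.
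\item[$(b)$] If $f$ and $g$ are decreasing in mean on $[0,R]$, then $\overline{fg}(R)\ge\bar f(R)\,\bar g(R)$.
\item[$(c)$] Assume that $f$ attains its supremum over $[r,\infty)$ whenever this supremum exceeds $\bar f(r)$. If $f$ is not decreasing in mean, then it has a local maximum point $R>0$ with $f(R)>\bar f(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ We have $f(s)\le\bar f(s)\le\bar f(r)$. Hence $\int_{B_r}(f-f(s))\omega\ge0$ for all $r\le s$, and the layer cake formula gives $\int_{B_s}(f-f(s))k\omega\ge0$.

$(b)$ The derivative of $(\overline{fg}-\bar f\bar g)\int_{B_r}\omega$ equals $r^{N-1}\omega\,(f-\bar f)(g-\bar g)\ge0$.

$(c)$ Suppose $f(r)>\bar f(r)$, and let $r_1\in[0,r)$ be the last point at which $f=\bar f$. Then $\bar f$ increases on $[r_1,r]$, so $f(r)>\bar f(r_1)=f(r_1)$. The maximum of $f$ over $[r_1,\infty)$ is thus attained at some $R>r_1$. Now $\bar f(R)$ is an average of $\bar f(r_1)$ and of values of $f$ on $[r_1,R]$. None of these exceeds $f(R)$, and those near $r_1$ are smaller. Hence $\bar f(R)<f(R)$.
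\end{proof}

\subsection{Monotonicity in mean}
Let $W$ stand for $U$ or $V$, and put $y=-u'/u$. Where $W>0$,
$$\Big(\log\frac Ww\Big)'=\sigma y-\frac{M}{r^{N-1}W}.$$
So at a critical point $r>0$ of $W/w$ with $W>0$ we have
\begin{equation}\label{crit}
\sigma r^{N-1}y=\frac MW,\qquad \Delta\log\frac Ww=\sigma E-\frac\rho W+\sigma(1-\sigma)y^2 .
\end{equation}
In the next two proofs, a subscript $R$ denotes the value at $r=R$.

\begin{proposition}[Case $q\le3$]\label{p-B}
If $2<q\le3$, then $z=U/w$ is decreasing in mean for the weight $\rho w$, and $\bar z\ge1$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{Epos}
\int_{B_r}\rho E=\int_{B_r}|u'|^2+r^{N-1}\rho y\ge0,
\end{equation}
so $\bar z\ge1$. Also $z<0$ for large $r$. By Lemma \ref{l-mean}$(c)$, it suffices to consider a local maximum point $R>0$ with $\Lambda:=z(R)>1$, and to prove that $\int_{B_R}\rho(U-\Lambda w)\ge0$.

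Set $n=1/\sigma\ge1$ and $\kappa=\rho_R/U_R$. By \eqref{crit},
\begin{equation}\label{maxB}
R^{N-1}\rho_Ry_R=n\kappa M_R,\qquad(\Lambda-1)w_R=E_R\le n\kappa .
\end{equation}
Test $-\Delta U=\rho$ with $\rho/U$ in $B_R$. Picone's inequality $U'(\rho/U)'\le|u'|^2$ gives
$$\int_{B_R}\frac{\rho^2}U\le\int_{B_R}|u'|^2+\kappa M_R .$$
Together with \eqref{Epos} and \eqref{maxB}, this yields
\begin{equation}\label{picone}
\int_{B_R}\rho E\ge\int_{B_R}\rho\Big(\frac\rho U+(n-1)\kappa\Big).
\end{equation}
Put $x=w/w_R$, so that $x\ge1$ in $B_R$ and $u/u_R=x^n\ge1+n(x-1)$. Using $a^2/b\ge2a-b$ and then \eqref{maxB}, we find
\begin{align*}
\frac\rho U+(n-1)\kappa&\ge\kappa\Big(2x^n-\frac U{U_R}+n-1\Big)\ge\kappa\Big((n+1)x-\frac U{U_R}\Big)\\
&\ge(\Lambda-1)w-\frac\kappa{U_R}(U-\Lambda w).
\end{align*}
Since $E-(\Lambda-1)w=U-\Lambda w$, inequality \eqref{picone} becomes
$$\Big(1+\frac{\kappa}{U_R}\Big)\int_{B_R}\rho(U-\Lambda w)\ge0 .\qedhere$$
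\end{proof}

\begin{proposition}[Case $q\ge3$]\label{p-A}
If $q\ge3$, then $z=V/w$ is increasing in mean for each of the weights $\rho$, $\rho V$ and $\rho w$. Moreover $z>1$.
\end{proposition}

\begin{proof}
We have $z\to\infty$ at infinity. Let $R>0$ be a local minimum point of $z$. As $\sigma\ge1$, \eqref{crit} gives $\sigma E_R\ge\rho_R/V_R$. Testing $-\Delta u=Eu$ with $u^{1-\sigma}$, we obtain
$$\int_{B_R}\rho\frac Ew=(1-\sigma)\int_{B_R}\frac{|u'|^2}{w}+R^{N-1}\frac{\rho_Ry_R}{w_R}
\le\frac{\rho_RM_R}{\sigma V_Rw_R}\le\frac{E_R}{w_R}M_R .$$
Now $z=1+E/w+\eps/w$, and $1/w$ is nondecreasing. Hence $\bar z(R)\le z(R)$ for the weight $\rho$. The first claim follows from parts $(c)$ and $(a)$ of Lemma \ref{l-mean}. Finally, $z\ge z(0)>1$ because $E(0)\ge0$.
\end{proof}

\subsection{Pointwise monotonicity for $q>4$}
Define the Poho\v zaev function
$$\Pi(r)=r^N\Big(|u'|^2+\frac12|V'|^2+\rho U-\frac2qu^q\Big)+(N-2)r^{N-1}\Big(uu'+\frac12VV'\Big).$$
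It vanishes at $0$ and at $\infty$, and direct differentiation gives
\begin{equation}\label{Pi}
\Pi'(r)=r^{N-1}\rho\Big[\frac{6-N}2V+\Big(N-2-\frac{2N}q\Big)w-2\eps\Big].
\end{equation}

\begin{proposition}\label{p-C}
Let $N\ge4$, $q>4$ and $z=V/w$. If $z(r)>\sigma/2$, then $z$ is nondecreasing on $[r,\infty)$.
\end{proposition}

\begin{proof}
{\bf Step 1.} {\em $\Pi\ge0$.}
The coefficient of $w$ in \eqref{Pi} is positive. If $N\le6$, the bracket in \eqref{Pi} is nonincreasing. If $N\ge7$, the bracket divided by $w$ is decreasing in mean for the weight $\rho w$, by Proposition \ref{p-A}. In both cases $\Pi$ is a positive multiple of a nonincreasing running mean whose limit is zero.

\smallskip\noindent
{\bf Step 2.} {\em Logarithmic variables.}
Let a dot denote $r\frac d{dr}$, and set
$$k=N-2\ge2,\qquad X=-\frac{\dot u}u,\qquad Y=-\frac{\dot V}V,\qquad Z=\frac{r^2\rho}V,\qquad D=Y-\sigma X=-\frac{\dot z}z .$$
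Then $X\ge0$, and $0<Y<k$ because $kV+\dot V=\int_r^\infty s\rho\,ds$. Moreover,
\begin{equation}\label{LV}
\dot X=r^2E-X(k-X),\qquad\dot Y=Z-Y(k-Y),\qquad\dot Z=Z(2+Y-2X).
\end{equation}
In these variables
$$r^{2-N}\Pi=\rho\dot X+\frac12V^2\dot Y-\frac12r^2\rho w\Big(z-\frac{2\sigma}{\sigma+2}\Big).$$
Since $\sigma>2$, Step 1 shows that
\begin{equation}\label{XY}
\rho\dot X+\tfrac12V^2\dot Y>0\quad\text{wherever $r>0$ and $z>\sigma/2$.}
\end{equation}

\smallskip\noindent
{\bf Step 3.} {\em $D\le0$ wherever $z>\sigma/2$.}
Otherwise there is a maximal interval $(r_1,r_2)$ on which $D>0$, with $z(r_1)>\sigma/2$. Here $r_2<\infty$ because $z\to\infty$, and $D$ vanishes at both endpoints.

If $r_1>0$, then $\dot Y\ge\sigma\dot X$ at $r_1$, and \eqref{XY} gives $\dot Y(r_1)>0$. If $r_1=0$, then $\dot Y>0$ for small $r$. In $(r_1,r_2)$ we have $2X<Y$, so
$$\ddot Y=Z(2+Y-2X)+(2Y-k)\dot Y$$
is positive at any zero of $\dot Y$. Hence $\dot Y>0$ throughout $(r_1,r_2)$.

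Consider a maximum point of $D$ in $(r_1,r_2)$. There $\sigma\dot X=\dot Y$ and
$$\dot E=-Y(E+\eps)-Dw<-YE .$$
Differentiating \eqref{LV}, and then using \eqref{LV} to eliminate $Z$ and $r^2E$, we get
\begin{align*}
\ddot D&=Z(2+Y-2X)+2(Y-X)\dot Y-\sigma r^2(2E+\dot E)\\
&>4(Y-X)\dot Y+Y(k-Y)(2+Y-2X)+(Y-2)\,\sigma X(k-X).
\end{align*}
If $Y\ge2$, all three terms are nonnegative. If $Y<2$, we use $\sigma X<Y$ to bound the sum of the last two terms from below by
$$Y\big[(k-Y)(2+Y-2X)-(2-Y)(k-X)\big]=Y(Y-X)(2k-2-Y)\ge0 .$$
Thus $\ddot D>0$ at a maximum point, a contradiction.
\end{proof}

\section{Newtonian case: nondegeneracy}\label{s5}

\begin{proposition}\label{p-N}
Assume {\rm(N)}, and let $u$ be a positive radial solution of index one. Then $\ker L$ contains no nonzero radial function.
\end{proposition}

We argue by contradiction, and first select a convenient element of the kernel.

\subsection{A kernel element with one change of sign}
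On $H^1_{rad}(\R^N)$ the operator $K$ has exactly one eigenvalue above $1$. Passing to absolute values, we may take its eigenfunction $\phi_1$ to be nonnegative. The orthogonal complement of $\phi_1$ is $H_\omega$, where $\omega=u\,I_2*(u\phi_1)>0$. By our assumption, the largest eigenvalue of $K$ on $H_\omega$ is $1$.

By Lemma \ref{l-Z}$(a)$, $K$ preserves $\Z$. So Lemma \ref{l-iter} provides a nonzero $\phi\in\Z\cap H_\omega$ with $L\phi=0$. Write $\phi=uh$ and $\psi=2I_2*(\rho h)$. These functions are smooth, and
\begin{equation}\label{sys}
\div(\rho\nabla h)=\rho(\sigma wh-\psi),\qquad-\Delta\psi=2\rho h .
\end{equation}

The function $h$ belongs to $\Z$ and takes both signs. Fix $r_0\in(0,\infty)$ such that $h\ge0$ on $[0,r_0]$ and $h\le0$ on $[r_0,\infty)$. The function $\psi\in\Z$ also takes both signs, because $\phi=L_0^{-1}(u\psi)$. In particular $\psi(0)\ge0$.

Moreover $h(0)>0$. Indeed, if $h(0)=0$, then $0\le Nh''(0)=-\psi(0)$. So $\psi(0)=0$, and $h=0$ by uniqueness for the initial value problem.

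Set
$$\mathfrak a=\int\rho h,\qquad\mathfrak b=\int\rho hV=\frac12\int\rho\psi,\qquad\mathfrak c=\int\rho hw .$$
If $\mathfrak a\ge0$, then Lemma \ref{l-Z}$(b)$ gives $\psi\ge0$, which is false. Hence $\mathfrak a<0$. Since $\phi$ is orthogonal to both right-hand sides in \eqref{Lu},
\begin{equation}\label{rel}
\mathfrak b=\frac\sigma2\,\mathfrak c,\qquad\int\rho hE=-\mathfrak b,\qquad(q-3)\,\mathfrak c=\eps\mathfrak a<0 .
\end{equation}
This already excludes $q=3$. We treat the remaining exponents in three cases.

\subsection{Case $2<q<3$}
By \eqref{rel}, $\mathfrak c>0$ and $\int\rho hE<0$. In this subsection $z=U/w$, and all means are taken with the weight $\rho w$. We use twice the following consequence of Gronwall's lemma. If $P$ and $P_1$ are positive and continuous, then
\begin{equation}\label{volt}
(r^{N-1}Pk')'\ge r^{N-1}P_1k\ \text{ on $[R,R']$},\quad k(R)\ge0,\quad k'(R)\ge0\quad\Longrightarrow\quad k\ge0\ \text{ on $[R,R']$}.
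\end{equation}

\begin{lemma}\label{l-h}
The function $h$ is decreasing in mean on $[0,r_0]$.
\end{lemma}

\begin{proof}
Suppose not, and let $R=\inf\{r:h(r)>\bar h(r)\}<r_0$. Then $h$ is decreasing in mean on $[0,R]$, and
$$t:=h(R)=\bar h(R)>0,\qquad h'(R)\ge0 .$$
Put $\Lambda=\bar z(R)\ge1$ and $\gamma=\sigma t/\Lambda\le t$. By Proposition \ref{p-B}, $U\le\Lambda w$ on $[R,\infty)$.

\smallskip\noindent
{\bf Step 1.} {\em Either $\psi(R)<0$, or $U(R)>0$ and the function $k=\gamma-\psi/U$ satisfies $k(R)\ge0$ and $k'(R)\ge0$.}

If $R=0$, then $h''(0)\ge0$. So $\psi(0)\le\sigma tw(0)=\gamma U(0)$, and the second alternative holds. Let $R>0$, and take all integrals in this step over $B_R$. Since $h'(R)\ge0$, the first equation in \eqref{sys} gives
\begin{equation}\label{e1}
\int\rho\psi\le\sigma\int\rho wh=\gamma\int\rho U .
\end{equation}
Green's formula gives
\begin{equation}\label{e2}
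\int\rho\,(\psi-\psi(R))=2\int\rho h\,(U-U(R)).
\end{equation}
For every $c\ge0$ the function $z-c/w$ is decreasing in mean. By Lemma \ref{l-mean}$(b)$,
\begin{equation}\label{e3}
\int\rho h\,(U-c)\ge t\int\rho\,(U-c).
\end{equation}

If $U(R)\le0$, we use \eqref{e1}--\eqref{e3} with $c=0$ and obtain
$$M(R)\psi(R)\le(\gamma-2t)\int\rho U<0 .$$
If $U(R)>0$, we take $c=U(R)$ and obtain
$$M(R)\psi(R)\le\gamma\int\rho U-2t\int\rho\,(U-U(R))\le\gamma M(R)U(R),$$
that is, $k(R)\ge0$. In this case \eqref{e1} and \eqref{e3} with $c=0$ also give
$$R^{N-1}U(R)^2k'(R)=\int\rho\,(2hU-\psi)\ge(2t-\gamma)\int\rho U\ge0 .$$

\smallskip\noindent
{\bf Step 2.} {\em If $h\ge t/2$ on $[R,R']$, then $h\ge t$ on $[R,R']$.}

Since $h\ge0$ on $[0,R']$, the function $\psi$ is nonincreasing there. We claim that $\psi\le\gamma\max\{U,0\}$ on $[R,R']$. This is clear if $\psi(R)<0$. Otherwise, as long as $U>0$,
$$(r^{N-1}U^2k')'=r^{N-1}\rho U(2h-\gamma+k)\ge r^{N-1}\rho Uk .$$
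By Step 1 and \eqref{volt}, $k\ge0$, that is, $\psi\le\gamma U$. If $U$ vanishes at a point of $[R,R']$, then $\psi\le0$ at that point and beyond it. The claim follows.

Consequently $\psi\le\gamma\Lambda w=\sigma tw$ on $[R,R']$, and \eqref{sys} gives
$$(r^{N-1}\rho h')'\ge\sigma r^{N-1}\rho w\,(h-t).$$
Now \eqref{volt}, applied to $h-t$, yields $h\ge t$.

\smallskip
By Step 2 and continuity, $h\ge t$ on $[R,\infty)$. This is impossible, since $h(r_0)=0$.
\end{proof}

Let $\Lambda=\bar z(r_0)\ge1$. Proposition \ref{p-B} and Lemmas \ref{l-h} and \ref{l-mean}$(b)$ give $\int_{B_{r_0}}\rho wh(z-\Lambda)\ge0$. Outside $B_{r_0}$ we have $h\le0$ and $z\le\Lambda$. Therefore
$$\int\rho hE=\int\rho wh(z-\Lambda)+(\Lambda-1)\mathfrak c\ge0,$$
a contradiction.

\subsection{Case $3<q\le4$}
By \eqref{rel}, $\mathfrak b<0$. From now on $z=V/w$. Define
$$g=\frac\psi V,\qquad \zeta=\frac{L_0^{-1}(uV)}u .$$
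Then $\div(\rho\nabla\zeta)=\rho(\sigma w\zeta-V)$, and $\int\rho\psi\zeta=\mathfrak b$ by the symmetry of $L_0$. Since $L_0u=\sigma wu$ and $z>1$, we have $\zeta>1/\sigma\ge1/2$.

\smallskip\noindent
{\bf Step 1.} {\em $g$ is nonincreasing.}
The function
$$\Psi(r):=r^{N-1}V^2g'=\int_{B_r}\rho V(g-2h)$$
vanishes at $0$ and at $\infty$. By \eqref{sys},
$$\Psi(r)+r^{N-1}\rho h'(r)=-\int_{B_r}\rho h\,(2V-\sigma w)\le0 .$$
The last inequality holds because $2V>\sigma w$, $h\in\Z$, and the integral over $\R^N$ vanishes by \eqref{rel}. At a positive maximum of $\Psi$ we would have $g=2h$ and $2h'\ge g'>0$. This contradicts the inequality above. So $\Psi\le0$.

\smallskip\noindent
{\bf Step 2.} {\em $\zeta$ is increasing in mean for the weight $\rho V$.}
We first check that $t=\inf_{[r,\infty)}\zeta$ is attained for every $r$. Otherwise there are arbitrarily large $s$ with $\zeta'(s)<0$ and $\zeta(s)<t+1$. Choose one such that $z>\sigma(t+1)$ on $[s,\infty)$. From $s$ onwards $r^{N-1}\rho\zeta'$ is then negative and decreasing. So $\zeta\to-\infty$, which is false.

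Now let $R>0$ be a local minimum point of $\zeta$, and put
$$\Lambda=\sigma\zeta(R),\qquad\xi=\zeta-\zeta(R),\qquad j=V-\Lambda w .$$
The equation for $\zeta$ at $R$ gives $z(R)\le\Lambda$. Moreover,
$$-\div(\rho\nabla\xi)+\sigma\rho w\xi=\rho j\quad\text{in $B_R$},\qquad\xi'(R)=0 .$$
Test this equation with $1$ and with $\xi$, and use the Cauchy--Schwarz inequality. This gives
$$\sigma\int_{B_R}\rho w\xi=\int_{B_R}\rho j,\qquad\sigma\int_{B_R}\rho j\xi\le\int_{B_R}\frac{\rho j^2}w .$$
Since $V=j+\Lambda w$, Proposition \ref{p-A} yields
$$\sigma\int_{B_R}\rho V\xi\le\int_{B_R}\rho j\Big(\frac jw+\Lambda\Big)=\int_{B_R}\rho V(z-\Lambda)\le0 .$$
Thus $\bar\zeta(R)\le\zeta(R)$, and Lemma \ref{l-mean}$(c)$ applies to $-\zeta$.

\smallskip\noindent
{\bf Step 3.} {\em Conclusion.}
Let $r_1>0$ be a zero of $g$, and put $t=\bar\zeta(r_1)>1/2$. By Steps 1 and 2 and Lemma \ref{l-mean}$(b)$, $\int_{B_{r_1}}\rho Vg(\zeta-t)\le0$. Outside $B_{r_1}$ we have $g\le0$ and $\zeta\ge t$. Hence
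$$0\ge\int\rho\psi(\zeta-t)=(1-2t)\,\mathfrak b>0,$$
a contradiction.

\subsection{Case $q>4$}
If $N=3$, then (R) holds and Proposition \ref{p-R} applies. Let $N\ge4$. By \eqref{rel}, $\mathfrak c<0$.

Write $\phi=\phi_+-\phi_-$. Testing $L\phi=0$ with $\phi_+$ gives
$$Q(\phi_+)=-2\D(u\phi_+,u\phi_-)<0 .$$
On the other hand, \eqref{L0} and the elementary inequality $\D(u\phi_+,u\phi_+)\le\int_{\R^N}V\phi_+^2\,dx$ give
$$Q(\phi_+)\ge\int_{\R^N}(\sigma w-2V)\phi_+^2\,dx .$$
So $z>\sigma/2$ somewhere in $B_{r_0}$. By Proposition \ref{p-C}, $\Lambda:=z(r_0)>\sigma/2$ and $h(z-\Lambda)\le0$ everywhere. Therefore
$$0\ge\int\rho wh(z-\Lambda)=\mathfrak b-\Lambda\mathfrak c=\Big(\frac\sigma2-\Lambda\Big)\mathfrak c>0 .$$
This contradiction completes the proof of Proposition \ref{p-N}.\qed

\section{Proof of the uniqueness}\label{s6}

Let $\mathcal S_\eps$ denote the set of positive radial solutions of \eqref{P} of index one. Let $\mathcal X=H^1_{rad}\cap C_0(\R^N)$.

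\subsection{Continuation}

\begin{lemma}\label{l-cont}
Every $u\in\mathcal S_{\eps_0}$ lies on a $C^1$ curve $\eps\mapsto v_\eps\in\mathcal X$, defined on $(\eps_0-\delta,\infty)$ for some $\delta>0$, with $v_\eps\in\mathcal S_\eps$. Near each point of this curve there are no other solutions in $(0,\infty)\times\mathcal X$.
\end{lemma}

\begin{proof}
{\bf Step 1.} {\em Local continuation.}
The map
$$(\eps,v)\mapsto v-(-\Delta+\eps)^{-1}\big[(I_\alpha*v^2)v-|v|^{q-2}v\big]$$
is $C^1$ from $(0,\infty)\times\mathcal X$ to $\mathcal X$. Its derivative in $v$ at $(\eps_0,u)$ is a compact perturbation of the identity, and is injective by Proposition \ref{p-R} or \ref{p-N}. The implicit function theorem gives a locally unique curve $v_\eps$.

The function $v_\eps$ is an eigenfunction of $-\Delta-I_\alpha*v_\eps^2+|v_\eps|^{q-2}$ with eigenvalue $-\eps$. At $\eps_0$ this is the lowest eigenvalue, which is simple and isolated. The same then holds nearby, so $v_\eps>0$. The index is locally constant, by nondegeneracy.

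\smallskip\noindent
{\bf Step 2.} {\em A priori bounds.}
Suppose that the curve is defined on $[\eps_0,\eps_1)$ with $\eps_1<\infty$. By \eqref{energy},
$$\frac d{d\eps}\I_\eps(v_\eps)=\frac12\|v_\eps\|_2^2\le\frac{N+\alpha}{\alpha\eps}\I_\eps(v_\eps).$$
So the energy is bounded, and $v_\eps$ is bounded in $H^1\cap L^q(\R^N)$.

Put $a=v_\eps(0)$ and $q^*=\max\{q,2^*\}$, where $2^*=\frac{2N}{N-2}$. Our assumptions give $q^*>\frac{4N}{N+\alpha}$. Since $E(0)\ge0$, we have $\eps+a^{q-2}\le V(0)$. Since $-\Delta v_\eps\le aV(0)$, we have $v_\eps\ge a/2$ for $r^2\le N/V(0)$. The $L^{2^*}$ bound then gives $a^{2^*-2}\le CV(0)$.

Fix $s$ with $\frac{4N}{N+\alpha}<s<\min\{q^*,\frac{2N}\alpha\}$. From $v_\eps\le\min\{a,Cr^{-N/s}\}$ we get $V(0)\le Ca^{2-\alpha s/N}$. Altogether,
$$\eps_0+a^{q^*-2}\le CV(0)\le Ca^{2-\alpha s/N},\qquad 0<2-\frac{\alpha s}N<q^*-2 .$$
Hence $a$ and $V(0)$ are bounded above and away from zero. As $v_\eps$ is nonincreasing, we also have $V\le Cr^{\alpha-N}\|v_\eps\|_2^2$. So $v_\eps$ decays exponentially, uniformly in $\eps$.

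\smallskip\noindent
{\bf Step 3.} {\em Conclusion.}
By elliptic estimates, $v_\eps$ converges in $\mathcal X$, along a sequence $\eps\to\eps_1$, to a positive radial solution of $(P_{\eps_1})$. Its index is at most one by continuity, and at least one by \eqref{neg}. By Step 1 the curve extends beyond $\eps_1$.
\end{proof}

\subsection{A parameter that separates solutions}
For a positive radial solution $u$, define
$$\ell(u)=u(0)\quad\text{if $\alpha=2$},\qquad\ell(u)=\|u\|_2^2\quad\text{if $\alpha>2$}.$$

\begin{lemma}\label{l-shoot}
Positive radial solutions of $(P_{\eps_1})$ and $(P_{\eps_2})$ with the same value of $\ell$ coincide, and $\eps_1=\eps_2$. Moreover, $\eps$ is bounded on every set of positive radial solutions on which $\ell$ is bounded.
\end{lemma}

\begin{proof}
\noindent{\bf Case $\alpha>2$.} The first claim is Lemma \ref{l-mass}. For the second, the equation and the Hardy--Littlewood--Sobolev and Gagliardo--Nirenberg inequalities give
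$$\eps\|u\|_2^2\le C\|\nabla u\|_2^{N-\alpha}\|u\|_2^{4-N+\alpha}-\|\nabla u\|_2^2 .$$
Since $N-\alpha<2$, maximising over $\|\nabla u\|_2$ yields
\begin{equation}\label{masslow}
\eps\le C\|u\|_2^{4/(2-N+\alpha)} .
\end{equation}
This bound holds whenever (R) does.

\smallskip\noindent{\bf Case $\alpha=2$.} Let $u_1(0)=u_2(0)$. The pairs $(u_i,U_i)$ solve the system
$$-\Delta u=(U-u^\sigma)u,\qquad-\Delta U=u^2,$$
which does not involve $\eps$. So they coincide if $U_1(0)=U_2(0)$.

Suppose that $U_1(0)<U_2(0)$. Then $u_1>u_2$ for small $r>0$. As long as $u_1\ge u_2$, the difference $U_2-U_1$ is nondecreasing, so $E_2>E_1$, and
$$r^{N-1}(u_1'u_2-u_1u_2')=\int_0^ru_1u_2(E_2-E_1)s^{N-1}ds$$
is positive and increasing. Thus $u_1/u_2$ increases, and this persists for all $r$. But the left-hand side tends to zero at infinity, a contradiction.

For the second claim let $a=u(0)$. Then $E\ge U(0)-a^\sigma-\frac{a^2r^2}{2N}$, while $-\Delta-E\ge0$. Comparison with the harmonic oscillator gives
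\begin{equation}\label{U0}
U(0)\le a^\sigma+a\sqrt{N/2}.
\end{equation}
Eliminating $\D(\rho,\rho)$ between $\mathcal P_\eps(u)=0$ and $\I_\eps'(u)u=0$, we get
$$\eps\|u\|_2^2\le C\big(\|\nabla u\|_2^2+\|u\|_q^q\big)=C\int_{\R^N}\rho U\,dx\le CU(0)\|u\|_2^2 .$$
So $\eps\le CU(0)$, and \eqref{U0} completes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t1}]
Take two elements of $\mathcal S_{\eps_0}$, and continue them to $[\eps_0,\infty)$ by Lemma \ref{l-cont}. Along each curve $\ell$ is continuous and, by Lemma \ref{l-shoot}, unbounded. So the two curves contain points with the same value of $\ell$. By Lemma \ref{l-shoot}, these points are the same solution at the same $\eps$. By local uniqueness and connectedness the curves coincide.

Hence $\mathcal S_{\eps_0}$ has at most one element. By Lemma \ref{l-gs} and the existence theorem of \cite{LM}, $\mathcal S_\eps=\{u_\eps\}$ for every $\eps>0$, and every positive groundstate is a translate of $u_\eps$. Lemma \ref{l-cont} gives the $C^1$ dependence on $\eps$. The description of $\ker L$ follows from Lemma \ref{l-nonrad} and Propositions \ref{p-R} and \ref{p-N}.
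\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
$(i)$ By Lemma \ref{l-shoot}, the continuous function $\eps\mapsto u_\eps(0)$ is injective and tends to infinity, so it is increasing. By the same lemma, it suffices to show that its limit $a$ as $\eps\to0$ is zero.

Suppose $a>0$. By \eqref{U0}, along a sequence $\eps\to0$ the pairs $(u_\eps,I_2*u_\eps^2)$ converge in $C^2_{loc}$ to a nonnegative radial solution $(u,V)$ of
$$-\Delta u+u^{q-1}=Vu,\qquad-\Delta V=u^2,\qquad u(0)=a .$$
The level $c_\eps$ is increasing in $\eps$. So \eqref{energy}, the identity $\|\nabla I_2*u_\eps^2\|_2^2=\D(u_\eps^2,u_\eps^2)$, Hardy's inequality and Fatou's lemma show that
$$|\nabla u|^2+|\nabla V|^2+Vu^2+u^q+|x|^{-2}(u^2+V^2)\in L^1(\R^N).$$
Hence $\Pi(r)$ and $r^{N-1}uu'$ tend to zero along a sequence $r\to\infty$. We obtain $\int_{\R^N}Vu^2\,dx=\|\nabla u\|_2^2+\|u\|_q^q$, and then \eqref{Pi} with $\eps=0$ gives
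$$\frac{6-N}2\|\nabla u\|_2^2+\Big(\frac{N+2}2-\frac{2N}q\Big)\|u\|_q^q=0 .$$
Both coefficients are nonnegative, and under (N) they do not both vanish. This contradicts $u(0)>0$.

\smallskip
$(ii)$ By Proposition \ref{p-R}, every positive radial solution belongs to $\mathcal S_\eps=\{u_\eps\}$.

The derivative $v=\partial_\eps u_\eps$ satisfies $Lv=-u_\eps$. So $\frac d{d\eps}\|u_\eps\|_2^2=-2Q(v)$, and $v$ is $Q$-orthogonal to $H_{u_\eps}$. If $Q(v)=0$, then $v\in H_{u_\eps}\setminus\{0\}$, contrary to Proposition \ref{p-R}. If $Q(v)>0$, then $Q\ge0$ on $H^1_{rad}(\R^N)$, contrary to \eqref{neg}. Hence the mass has a positive derivative. By \eqref{masslow} it tends to infinity with $\eps$.

Finally, test $c_\eps$ with $\eps^{\theta/2}f(\sqrt\eps\,x)$ for a fixed $f\in C_c^\infty(\R^N)\setminus\{0\}$. Since $\beta\ge0$, this gives $c_\eps\le C\eps^{1+\theta-N/2}$ for $\eps\le1$. By \eqref{energy}, $\|u_\eps\|_2^2\le C\eps^{\theta-N/2}\to0$ as $\eps\to0$.
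\end{proof}

\end{document}
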